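\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Bo}{\mathbb{B}_0}
\newcommand{\Co}{\mathbb{C}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}_\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tU}{\widetilde{U}}
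\newcommand{\Ue}{U_\varepsilon}
\newcommand{\Uoe}{U_{0,\varepsilon}}
\newcommand{\Uoqg}{U_{0,\varepsilon,QG}}
\newcommand{\Uoosc}{U_{0,\varepsilon,osc}}
\newcommand{\We}{W_\varepsilon}
\newcommand{\de}{\delta_\varepsilon}
\newcommand{\re}{\rho_\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{Optimal size of ill-prepared initial data in the quasi-geostrophic asymptotics of a Boussinesq-type system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rapidly rotating, strongly stratified Navier--Stokes system in $\R^3$, with Rossby number $\ee$. Charve proved global existence and convergence to the quasi-geostrophic system for initial oscillating parts of size $o(\ee^{-\delta/2})$ in $\dot H^{\frac12+\delta}$, provided that $\delta<\frac14$, the two viscosities are equal and the Froude number is not $1$. We obtain this for every $\delta\leq1$ (in a Besov norm when $\delta=1$), all positive viscosities and all Froude numbers. The admissible size thus grows from less than $\ee^{-1/8}$ to $\ee^{-1/2}$. For Froude numbers other than $1$ this exponent is optimal: at size $\ee^{-1/2}$ the solutions converge to a different quasi-geostrophic flow, which we identify. The proof rests on Ertel's potential vorticity and on a bilinear estimate for resonant wave triads.
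\end{abstract}

\section{Introduction}

\subsection{Geophysical fluids}

Large-scale flows in the ocean and the atmosphere are constrained by the rotation of the Earth and by a stable density profile. When the two effects have comparable strength, a standard model is the Primitive System
\begin{equation}
\begin{cases}
\pa_t \Ue+v_\ee\cdot\n\Ue-L\Ue+\frac1\ee\cA\Ue=\frac1\ee(-\n\Phi_\ee,0),\\
\dv v_\ee=0,\\
{\Ue}_{|t=0}=\Uoe,
\end{cases}
\label{PE}\tag{$PE_\ee$}
\end{equation}
posed in $\R^3$. Here $\Ue=(v_\ee,\theta_\ee)$ consists of the velocity and the potential temperature, and $\Phi_\ee$ is the geopotential. For $U=(v,\theta)$,
$$
LU=(\nu\D v,\nu'\D\theta),\qquad \cA U=(-v^2,\,v^1,\,F^{-1}\theta,\,-F^{-1}v^3).
$$
The viscosities $\nu,\nu'>0$ and the Froude number $F>0$ are fixed, and the Rossby number $\ee$ is small. We call $U$ divergence-free when $v$ is, and we let the Leray projector $\bP$ act on the first three components. With
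$$
\cD=\pa_t+\ee^{-1}\bP\cA,\qquad B(U,U')=-\tfrac12\bP(v\cdot\n U'+v'\cdot\n U),
$$
the system reads $\cD\Ue-L\Ue=B(\Ue,\Ue)$.

\subsection{Strong solutions}

Let $\dot E^s_T=\mathcal C([0,T],\dot H^s)\cap L^2([0,T],\dot H^{s+1})$. In this and all other space-time norms, the index $T$ is omitted when the time interval is $\R_+$. Since $\cA$ is skew-symmetric, the Fujita--Kato theory applies with constants independent of $\ee$ (see \cite{C20,Ccrit}). A divergence-free $\Uoe\in\dot H^{\frac12}$ generates a unique maximal solution, which is smooth for $t>0$ and lies in $\dot E^{\frac12}_T$ for all $T<T^*_\ee$. If $T_\ee^*$ is finite, this norm blows up. For $0<s<\frac32$, the $\dot H^s$ regularity is propagated, and the bound $\|U\otimes U\|_{\dot H^s}\leq C\|U\|_{L^\infty}\|U\|_{\dot H^s}$ gives
\begin{equation}\label{gronwall}
\|\Ue\|_{\dot E^s_T}\leq C\|\Uoe\|_{\dot H^s}\exp\big(C\|\Ue\|^2_{L^2_TL^\infty}\big).
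\end{equation}
In particular the solution continues as long as its $L^2_TL^\infty$ norm stays bounded.

\subsection{The limit system, the QG/osc decomposition}

Set $\D_F=\pa_1^2+\pa_2^2+F^2\pa_3^2$. The potential vorticity and its Biot--Savart law are
$$
\Om(U)=\pa_1v^2-\pa_2v^1-F\pa_3\theta,\qquad \cG=(-\pa_2,\pa_1,0,-F\pa_3)\D_F^{-1}.
$$
A divergence-free field is the orthogonal sum of its quasi-geostrophic part $U_{QG}=\cQ U=\cG\Om(U)$ and its oscillating part $U_{osc}=\cP U=U-\cQ U$. One has $\bP\cA\cQ=0$ and $\cQ L\cQ=\Gamma\cQ$, where $\Gamma=\D\D_F^{-1}(\nu\pa_1^2+\nu\pa_2^2+\nu'F^2\pa_3^2)$. The expected limit of \eqref{PE} is the quasi-geostrophic system
\begin{equation}
\pa_t\tU-\Gamma\tU=\cQ B(\tU,\tU),\qquad \tU=\cQ\tU,\qquad \tU_{|t=0}=\tU_0.
\label{QG}\tag{$QG$}
\end{equation}
The Fujita--Kato theory and \eqref{gronwall} hold for this system as well. The data are ill-prepared when $\Uoosc$ does not tend to zero, and our question is how large $\Uoosc$ may be.

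When $F\neq1$ the oscillations disperse. Following the approach of Chemin, Desjardins, Gallagher and Grenier to rotating fluids \cite{CDGG}, Charve \cite{C04} used Strichartz estimates to construct global solutions for small $\ee$. For $\nu=\nu'$ and a small quasi-geostrophic part, Iwabuchi, Mahalov and Takada \cite{IMT} allowed $\|\Uoosc\|_{\dot H^{1/2+\delta}}\leq c\,\ee^{-\delta/2}$ with $\delta\leq\frac18$. Large quasi-geostrophic parts and convergence rates were treated in \cite{C20}. That paper also covers $\nu\neq\nu'$, under a low-frequency assumption, for a size $\ee^{-\gamma}$ with some $\gamma<\frac\delta2\leq\frac14$.

Our starting point is \cite{C23}, where $F\neq1$, $\nu=\nu'$, $0<\delta<\frac14$, $\alpha_0>0$ and
\begin{equation}\label{hypC}
\begin{gathered}
\|\tU_0\|_{H^{\frac12+\delta}}\leq\Co,\qquad \|\Uoqg-\tU_0\|_{H^{\frac12+\delta}}\leq\Co\ee^{\alpha_0},\\
\Uoosc\in\dot H^{\frac12},\qquad \|\Uoosc\|_{\dot H^{\frac12+\delta}}\leq m(\ee)\,\ee^{-\frac\delta2}.
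\end{gathered}
\end{equation}
By Theorem 3 of \cite{C23}, the solution is global when $\ee$ and $m(\ee)$ are small. If $m(\ee)\to0$, then $\Ue-\tU$ tends to zero in $\dot E^{\frac12}$ after subtraction of a linear wave. Theorem 2 of \cite{C23} gives rates when $m(\ee)=\Co\ee^{\frac\delta2-\gamma}$ with $0<\gamma<\frac\delta2$. In particular, under further low-frequency assumptions,
\begin{equation}\label{rateC}
\|\Ue-\tU\|_{L^2L^\infty}\leq C_k\,\ee^{\min(\alpha_0,\,k(\frac\delta2-\gamma))}\qquad\text{for every }k<1.
\end{equation}
The $L^2$ assumption on $\tU_0$ was later relaxed in \cite{Ccrit}. The restriction $\delta<\frac14$ remains there, as it does in the recent work \cite{C26} on rotating fluids and magnetohydrodynamics. When $F=1$ there is no dispersion, and the global results of \cite{Chemin,CF1} concern well-prepared data.

\subsection{Statement of the results}

We use the following known result on the limit system.

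\begin{thm}[\cite{C20}, Theorem 14]\label{ThQG}
Let $\delta\in]0,\frac12]$ and let $\tU_0\in H^{\frac12+\delta}$ be quasi-geostrophic. The solution of \eqref{QG} is global, and its norm in $\dot E^0\cap\dot E^{\frac12+\delta}$ is bounded in terms of $F,\nu,\nu',\delta$ and an upper bound for $\|\tU_0\|_{H^{\frac12+\delta}}$.
\end{thm}

Define the linear wave $\We$ and the remainder $\de$ by
\begin{equation}\label{We}
\cD\We-L\We=\cP\big(L\tU+B(\tU,\tU)\big),\quad {\We}_{|t=0}=\Uoosc,\qquad \de=\Ue-\tU-\We.
\end{equation}
When $\nu=\nu'$ these are the quantities of the same name in \cite{C23}. Finally put
$$
\cH^\delta=\dot H^{\frac12+\delta}\quad(0<\delta<1),\qquad \cH^1=\dot B^{\frac32}_{2,1}.
$$
Here is the main result.

\begin{thm}\label{ThMain}
Let $F,\nu,\nu'>0$, $\delta\in]0,1]$ and $\Co\geq1$. There exist $m_0,\Bo>0$, depending only on these numbers, with the following property. Let $\tU_0$ be quasi-geostrophic with $\|\tU_0\|_{L^2}+\|\tU_0\|_{\cH^\delta}\leq\Co$, and let $\Uoe\in\dot H^{\frac12}\cap\cH^\delta$ be divergence-free with
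$$
\re\overset{def}{=}\|\Uoqg-\tU_0\|_{\dot B^{1/2}_{2,1}}+\ee^{\frac\delta2}\big(1+\|\Uoe\|_{\cH^\delta}\big)\leq m_0.
$$
\begin{enumerate}
\item System \eqref{PE} has a unique global solution $\Ue\in\dot E^{\frac12}$. It satisfies $\|\Ue\|_{\dot E^{1/2}}\leq\Bo\|\Uoe\|_{\dot H^{1/2}}$ and
$$
\|\cQ\Ue-\tU\|_{\dot E^{\frac12}}+\|\cQ\Ue-\tU\|_{L^2L^\infty}\leq\Bo\re.
$$
If $\re\to0$ as $\ee\to0$, then $\Ue\to\tU$ in $\mathcal D'(]0,\infty[\times\R^3)$.
\item If $F\neq1$ and $\delta<\frac12$, then moreover, for all $s\in[\frac12,\frac12+\delta]$,
$$
\|\Ue-\tU\|_{L^2L^\infty}\leq\Bo\re,\qquad \|\de\|_{\dot E^s}\leq\Bo\re\,\ee^{-\frac12(s-\frac12)}.
$$
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item For $\delta<1$, \eqref{hypC} implies $\re\leq m(\ee)+C(\ee^{\alpha_0}+\ee^{\delta/2})$. The term $\ee^{\delta/2}$, which also appears in \cite{Ccrit}, matters only when the oscillating part is small. So global existence and convergence extend from $\delta<\frac14$ to $\delta\leq1$, and the estimate of $\de$ in $\dot E^{\frac12}$ extends to $\delta<\frac12$.
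\item The condition $\nu=\nu'$ is removed throughout, and point 1 includes the non-dispersive case $F=1$.
\item Point 2 gives \eqref{rateC} with $k=1$ and without the additional low-frequency assumptions. For $s>\frac12$ our bound on $\de$ agrees with that of \cite{C23} when $\alpha_0\geq\frac\delta2-\gamma$, and is weaker otherwise. We do not revisit the estimates of \cite{C23} for $s<\frac12$ or for fractional derivatives in $L^2L^\infty$.
\end{enumerate}
\end{rem}

The second result shows that neither of the thresholds $\delta=1$ and $\delta=\frac12$ can be raised.

\begin{thm}\label{ThOpt}
Assume $F\neq1$.
\begin{enumerate}
\item Let $\tU_0$ and $m_0$ be as in Theorem \ref{ThMain} with $\delta=1$. Let $V_0=(v_0,\theta_0)\in\dot H^{\frac12}\cap\cH^1$ be divergence-free and oscillating, with $\|V_0\|_{\cH^1}\leq m_0/2$, and take
$$\Uoe=\tU_0+\ee^{-\frac12}V_0.$$
Then $\Ue$ is global for small $\ee$. As $\ee\to0$, $\cQ\Ue\to\overline U$ in $L^2_{loc}(\R_+\times\R^3)$ and $\Ue\to\overline U$ in distributions, where $\overline U\in\dot E^{\frac12}$ is the solution of \eqref{QG} with initial potential vorticity
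$$
\Om(\overline U)_{|t=0}=\Om(\tU_0)-F\,\curl v_0\cdot\n\theta_0 .
$$
\item Let $\nu=\nu'$. There exist oscillating data $\Uoe$, with spectrum in a fixed annulus and $\|\Uoe\|_{L^2}\leq C\ee^{-\frac14}$, whose solutions are global and satisfy $\inf_{0<\ee\leq1}\|\Ue\|_{L^2L^\infty}>0$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The correction in point 1 is nonzero in general. Let $\phi=\kappa e^{-|x|^2}$ with $\kappa>0$ small, $\D_h=\pa_1^2+\pa_2^2$ and
$$V_0=(-F\pa_2\pa_3\phi,\ F\pa_1\pa_3\phi,\ 0,\ \D_h\phi).$$
This Schwartz field is divergence-free and oscillating. On the vertical axis, $\curl v_0\cdot\n\theta_0=F(\pa_3\D_h\phi)^2\not\equiv0$. With $\tU_0=0$ we have $\ee^{\delta/2}\|\Uoe\|_{H^{1/2+\delta}}\to0$ for every $\delta>1$, yet $\Ue$ does not converge to $\tU=0$, even in distributions.
\item Likewise, point 2 shows that the $L^2L^\infty$ estimate of Theorem \ref{ThMain} is false for $\delta>\frac12$. We leave open whether it holds for $\delta=\frac12$.
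\item Optimality refers to the convergence. We make no claim on global existence for data larger than $m_0\ee^{-1/2}$.
\end{enumerate}
\end{rem}

Beyond the size $\ee^{-1/4}$ the waves need not be small in $L^2L^\infty$, so we rely on their oscillation in time. We measure it in Bourgain spaces \cite{Bou} with a dissipative weight, as introduced by Molinet and Ribaud \cite{MR}. Each non-resonant interaction then gains a factor $\ee^{1/2}$. We prove that resonant triads of waves, which can occur when $F\notin]\frac12,2[$, give the same gain. This does not suffice for the forcing of the slow part by two waves, where a full factor $\ee$ is needed. We remove that forcing by replacing $\Om$ with Ertel's nonlinear potential vorticity \cite{Ertel}.

That two resonant waves do not force the slow part is known from averaging in periodic domains \cite{EM,BMN}. Quadratic wave corrections to the quasi-geostrophic potential vorticity have been derived formally in the physics literature, see Wagner and Young \cite{WY}. Recently Del Zotto, Melzi and Xiang \cite{DMX} combined Ertel's invariant with a normal form, in the absence of resonant triads, to extend the lifespan of small solutions of an inviscid two-dimensional model.

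Section \ref{SecBil} contains the bilinear estimates. Theorems \ref{ThMain} and \ref{ThOpt} are proved in Sections \ref{SecMain} and \ref{SecOpt}. Product laws and linear estimates are gathered in the appendix. The constants implicit in $\lesssim$ and $\sim$ never depend on $\ee$, on the time interval or on dyadic parameters.

\section{Resonances and bilinear estimates}\label{SecBil}

\subsection{Eigenvalues, projectors, function spaces}

On divergence-free fields, the symbol of $\bP\cA$ is skew-Hermitian. Its eigenvalues are $ia\om(\xi)$, $a\in\{0,1,-1\}$ (see \cite[Section 2.1]{C23}), where, with $\xi_h=(\xi_1,\xi_2)$,
$$
\om(\xi)=\frac{(|\xi_h|^2+F^2\xi_3^2)^{1/2}}{F|\xi|}\geq\om_0\overset{def}{=}\min(1,F^{-1}).
$$
The eigenvalues are uniformly separated, so the orthogonal eigenprojectors $\bP_a(\xi)$ are smooth and homogeneous of degree $0$. We have $\cQ=\bP_0$ and $\cP=\bP_1+\bP_{-1}$.

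Let $\vartheta(\xi)\in[0,\frac\pi2]$ be the angle between the line $\R\xi$ and the vertical axis. Then $\om^2=\cos^2\vartheta+F^{-2}\sin^2\vartheta$. If $F\neq1$, it follows that
\begin{equation}\label{grad}
|\n\om(\xi)|\sim\frac{\mathfrak d(\xi)}{|\xi|^2},\qquad \mathfrak d(\xi)\overset{def}{=}\min(|\xi_h|,|\xi_3|),
\end{equation}
and that $\vartheta(\n\om(\xi))=\frac\pi2-\vartheta(\xi)$ whenever $\n\om(\xi)\neq0$.

For $\la\in2^{\mathbb Z}$, let $u_\la$ be the part of $u$ with frequencies $\la\leq|\xi|<2\la$. We write $\cB^s=\dot B^s_{2,1}$ and use the norms
$$
\|u\|_{\cB^s}=\sum_\la\la^s\|u_\la\|_{L^2},\qquad \|u\|_{\tL^r_T\cB^s}=\sum_\la\la^s\|u_\la\|_{L^r_TL^2}.
$$
Let $Y^s_T$ be the space of time-continuous elements of $\tL^\infty_T\cB^s\cap\tL^2_T\cB^{s+1}$. Note that $Y_T^{\frac12}\hookrightarrow\dot E_T^{\frac12}\cap L^2_TL^\infty$.

Let $u$ be divergence-free on $\R\times\R^3$, and let $M\geq\la^2$ be dyadic. We denote by $u^a_{\la,M}$ the part of $\bP_au_\la$ whose space-time frequencies satisfy
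$$
M\leq\big|\tau+a\,\om(\xi)/\ee\big|+\la^2<2M,
$$
and we call $M$ its modulation. For $s\leq\frac32$ set
$$
\|u\|_{X^s}=\sum_{a,\la,M}\la^sM^{\frac12}\|u^a_{\la,M}\|_{L^2(\R^4)},\qquad
\|f\|_{N^s}=\sum_{a,\la,M}\la^sM^{-\frac12}\|f^a_{\la,M}\|_{L^2(\R^4)}.
$$
The spaces $X^s_T$ and $N^s_T$ consist of the restrictions to $]0,T[$, with the quotient norms. The Cauchy--Schwarz inequality in $\tau$ and the condition $M\geq\la^2$ give
\begin{equation}\label{embed}
\|u\|_{Y^s_T}\lesssim\|u\|_{X^s_T},\qquad \|f\|_{N^s_T}\lesssim\|f\|_{\tL^2_T\cB^{s-1}}.
\end{equation}

\subsection{Ertel's potential vorticity}

For divergence-free $U=(v,\theta)$ and $U'=(v',\theta')$ define
$$
\cE(U,U')=\frac F2\,\cG\big(\curl v\cdot\n\theta'+\curl v'\cdot\n\theta\big),\qquad \cT(U,U')=-\cG\dv\big(v\,\Om(U')\big).
$$
The operator $\cG\dv$ is a Fourier multiplier of order zero, and
\begin{equation}\label{Ediv}
\cE(U,U')=\frac F2\,\cG\dv\big(\theta'\curl v+v'\times\n\theta\big).
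\end{equation}
Thus $\cE(U,U')$ behaves like $\n U\otimes U'$. Since $\cE$ is symmetric, its symbol is bounded by a constant times the smaller of the two input frequencies.

\begin{prop}\label{PropErtel}
For every smooth divergence-free $U$,
\begin{equation}\label{null}
\cQ B(U,U)=\cT(U,U)-2\cE(U,\bP\cA U).
\end{equation}
If $U$ solves \eqref{PE}, then $\Pi=\Om(U)-\ee F\curl v\cdot\n\theta$ satisfies
\begin{equation}\label{eqPi}
\pa_t\Pi+v\cdot\n\Pi=\Om(LU)-\ee F\big(\nu\D\curl v\cdot\n\theta+\nu'\curl v\cdot\n\D\theta\big).
\end{equation}
\end{prop}

\textbf{Proof.} Let $\varpi=\curl v$. From $\curl(v\cdot\n v)=v\cdot\n\varpi-\varpi\cdot\n v$ we get
$$
\Om(v\cdot\n U)=v\cdot\n\Om(U)-\varpi\cdot\n v^3-F\pa_3v\cdot\n\theta.
$$
The velocity part of $\bP\cA U$ has curl $-\pa_3v+F^{-1}\n\theta\times e_3$, and the last component of $\bP\cA U$ is $-F^{-1}v^3$. So the last two terms above add up to $2\Om(\cE(U,\bP\cA U))$. Applying $-\cG$ gives \eqref{null}.

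Now let $\varpi_*=\varpi+e_3/\ee$, $\Theta=\theta-x_3/(\ee F)$ and $D_t=\pa_t+v\cdot\n$. Then
$$
D_t\varpi_*=\varpi_*\cdot\n v-\frac1{\ee F}\n\Theta\times e_3+\nu\D\varpi,\qquad D_t\Theta=\nu'\D\theta.
$$
Hence $D_t(\varpi_*\cdot\n\Theta)=\nu\D\varpi\cdot\n\Theta+\nu'\varpi_*\cdot\n\D\theta$. As $-\ee F\varpi_*\cdot\n\Theta=\Pi+\ee^{-1}$, this is \eqref{eqPi}. $\blacksquare$

\subsection{The bilinear estimates}

\begin{prop}\label{PropBil}
Let $w,w'$ be oscillating and let $p$ be quasi-geostrophic. If $s_1,s_2\leq\frac32$ and $s=s_1+s_2-\frac32>0$, then for every $F>0$,
\begin{align}
\|B(w,w')\|_{N^s_T}&\lesssim\ee^{\frac12}\|w\|_{X^{s_1}_T}\|w'\|_{X^{s_2}_T},\label{ww}\\
\|\cT(w,p)\|_{N^{1/2}_T}&\lesssim\ee^{\frac12}\|w\|_{X^{3/2}_T}\|p\|_{X^{1/2}_T},\label{Twp}\\
\|\cQ Lw\|_{N^{1/2}_T}&\lesssim\ee^{\frac12}\|w\|_{X^{3/2}_T}.\label{QLw}
\end{align}
If $F\neq1$, we also have
\begin{align}
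\|B(w,p)\|_{N^{1/2}_T}&\lesssim\ee^{\frac14}\|w\|_{X^1_T}\|p\|_{X^{1/2}_T},\label{wp}\\
\|w\|_{L^2_TL^\infty}&\lesssim\ee^{\frac14}\|w\|_{X^1_T}.\label{stri}
\end{align}
\end{prop}

All the operators act at fixed time, so it is enough to work on $\R\times\R^3$. Fix $a,b,c\in\{0,\pm1\}$ and dyadic numbers $\la_1,\la_2,\la_3$. The inputs will be $u=\bP_au_{\la_1}$ and $u'=\bP_bu'_{\la_2}$, with frequencies $\xi$ and $\eta$. The output is projected by $\bP_c$, and its frequency $\zeta=\xi+\eta$ is restricted to the shell $\la_3$. Put
$$
\ell=\min_j\la_j,\qquad\Lambda=\max_j\la_j,\qquad\la_*=\min(\la_1,\la_2).
$$
The interaction vanishes unless the two largest $\la_j$ are comparable. We may therefore assume that $\max(\la_1,\la_2)\sim\Lambda$ and $\ell\Lambda\sim\la_3\la_*$. The relevant phases are
$$
\phi_\zeta(\xi)=a\,\om(\xi)+b\,\om(\zeta-\xi),\qquad \Phi=\phi_\zeta(\xi)-c\,\om(\zeta).
$$
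Given a bilinear Fourier multiplier $\cM$ and a set $S$ of pairs $(\xi,\eta)$ localized as above, let $\cM_S$ be the corresponding piece of $\bP_c\cM(\bP_a\cdot,\bP_b\cdot)$ and let $\mathfrak m_S$ be its symbol. The first lemma is a Cauchy--Schwarz argument of the kind systematized in \cite{Tao}.

\begin{lem}\label{LemCS}
Assume $\|u\|_{X^0}=\|u'\|_{X^0}=1$.
\begin{enumerate}
\item Let $|\mathfrak m_S|\leq\beta$ and $\kappa\in[0,1]$. Suppose that for every $\zeta$, every ball $\cO$ of radius $2\ell$ and every interval $I$,
\begin{equation}\label{sub}
\big|\{\xi\in\cO:\ (\xi,\zeta-\xi)\in S,\ \phi_\zeta(\xi)\in I\}\big|\leq\Sigma\,|I|^\kappa.
\end{equation}
Then $\|\cM_S(u,u')\|_{N^0}\lesssim\ee^{\frac\kappa2}\beta\,\Sigma^{\frac12}\Lambda^{\kappa-1}\la_3^{-1}$.
\item If $|\mathfrak m_S|\leq\beta|\Phi|$, then $\|\cM_S(u,u')\|_{N^0}\lesssim\ee^{\frac12}\beta\,\ell^{\frac32}\la_3^{-1}$.
\end{enumerate}
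\end{lem}

\textbf{Proof.} The $X^0$ norm is a sum over modulations. So we may assume that $u,u'$ have single modulations $M_1,M_2$ and $L^2$ norms $M_1^{-1/2},M_2^{-1/2}$. Let $M=\max(M_1,M_2)\gtrsim\Lambda^2$.

Suppose first that $\xi$ is confined to a ball of radius $2\ell$. Fix the output frequency $(\tau,\zeta)$. In the convolution integral, $\phi_\zeta(\xi)$ lies within $4\ee M$ of $-\ee\tau$. For each $\xi$, the time frequency of $u$ ranges over a set of measure at most $4\min(M_1,M_2)$. The domain of integration thus has measure $\lesssim\min(M_1,M_2)\Sigma(\ee M)^\kappa$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{L2}
\|\cM_S(u,u')\|_{L^2(\R^4)}\lesssim\beta\,\Sigma^{\frac12}(\ee M)^{\frac\kappa2}M^{-\frac12}.
\end{equation}
In general, split $\xi$ and $\eta$ into cubes of side $\ell$. One of $\xi,\eta,\xi+\eta$ is $O(\ell)$. If it is $\xi+\eta$, each cube interacts with $O(1)$ others, and we sum by Cauchy--Schwarz. Otherwise one input occupies $O(1)$ cubes and the outputs are almost orthogonal. So \eqref{L2} always holds. Point 1 follows from \eqref{embed} and $M\gtrsim\Lambda^2$.

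For point 2, consider the part of the output with modulation $M_3$. Only pairs with $|\Phi|\lesssim\min(1,\ee\max(M,M_3))$ contribute to it. By \eqref{L2} with $\kappa=0$ and $\Sigma\sim\ell^3$,
$$
\|\cM_S(u,u')\|_{N^0}\lesssim\beta\ell^{\frac32}\sum_{M_3\geq\la_3^2}\frac{\min(1,\ee\max(M,M_3))}{(MM_3)^{1/2}}.
$$
The terms $M_3\leq M$ sum to $O(\ee^{1/2}\la_3^{-1})$. The others sum to $O(\ee^{1/2}M^{-1/2})$, and $M\gtrsim\la_3^2$. $\blacksquare$

\medskip
To verify \eqref{sub} we use the following fact: for every ball $\cO$ of radius $r$,
\begin{equation}\label{coarea}
\int_{\cO\cap\{\phi_\zeta\in I\}}|\n\phi_\zeta|\,d\xi\lesssim r^2|I|.
\end{equation}
Indeed, on a line avoiding $0$ and $\zeta$ we have $\phi_\zeta=a\sqrt{R_1}+b\sqrt{R_2}$, where $R_1,R_2$ are positive rational functions of degree at most two. The zeros of $\phi_\zeta'$ solve $a^2R_1'^2R_2=b^2R_2'^2R_1$. Either this equation has $O(1)$ solutions, or it is an identity. In the latter case, by analyticity, $\phi_\zeta'$ is identically $0$ or $aR_1'/\sqrt{R_1}$. In all cases the line splits into $O(1)$ intervals of monotonicity, so $\int_{\{\phi_\zeta\in I\}}|\phi_\zeta'|\lesssim|I|$. Integrating over the lines parallel to each coordinate axis gives \eqref{coarea}.

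The next lemma describes the nearly resonant triads of waves.

\begin{lem}\label{LemRes}
Let $a,b,c\in\{\pm1\}$, $\cM=B$ and $S=\{|\Phi|\leq\om_0/2\}$. Then $|\mathfrak m_S|\lesssim\ell$, and \eqref{sub} holds with $\kappa=1$ and $\Sigma\lesssim\Lambda^2\la_*$.
\end{lem}

\textbf{Proof.} If $F=1$ then $S$ is empty, so assume $F\neq1$.

\emph{The symbol.} As $B$ can be written in divergence form, $|\mathfrak m_S|\lesssim\la_3$. By symmetry it remains to treat $\la_1\ll\la_2$. In that case $|\om(\zeta)-\om(\eta)|<\om_0/2$, which forces $c\neq b$ on $S$. Therefore
$$
|\bP_c(\zeta)\bP_b(\eta)|=|(\bP_c(\zeta)-\bP_c(\eta))\bP_b(\eta)|\lesssim\la_1/\la_2 .
$$
So the term of $B$ in which $u$ transports $u'$ has symbol $O(\la_1)$. In the other term the derivative falls on $u$, and the symbol is again $O(\la_1)$.

\emph{The measure when $a=b$.} On $S$ we must have $c=a$ and
\begin{equation}\label{gap}
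\om(\zeta)\geq\max(\om(\xi),\om(\eta))+\om_0/2.
\end{equation}
Hence the line $\R\zeta$ makes an angle $\gtrsim1$ with both $\R\xi$ and $\R\eta$. Since $|\xi\times\eta|=|\xi\times\zeta|=|\eta\times\zeta|$, we obtain $\la_1\sim\la_2\sim\Lambda$ and $\la_3\sim\ell$. Moreover the angle $\gamma$ between $\xi$ and $\eta$ satisfies $\sin\gamma\sim\ell/\Lambda$.

In the plane spanned by $\xi$ and $\eta$, choose a polar angle $\alpha$ such that $\om^2=A_0+A_1\sin^2\alpha$ with $A_1\geq0$. By \eqref{gap}, $A_1\cos^2\alpha\gtrsim1$ at the angles $\alpha_\xi,\alpha_\eta$ of $\xi,\eta$. So $|\pa_\alpha\om|\gtrsim|\sin\alpha|$ at these angles, and
$$
|\pa_\alpha\om(\alpha_\xi)|+|\pa_\alpha\om(\alpha_\eta)|\gtrsim|\sin\alpha_\xi|+|\sin\alpha_\eta|\geq\sin\gamma.
$$
Now $\n\phi_\zeta=a(\n\om(\xi)-\n\om(\eta))$ and $\eta\cdot\n\om(\eta)=0$. Hence
$$
\frac{|\eta\cdot\n\phi_\zeta|}{|\eta|}=\frac{|\pa_\alpha\om(\alpha_\xi)|\sin\gamma}{|\xi|},
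$$
and the same holds with $\xi$ and $\eta$ exchanged. Thus $|\n\phi_\zeta|\gtrsim\Lambda^{-1}\sin^2\gamma\sim\ell^2\Lambda^{-3}$. By \eqref{coarea} we can take $\Sigma\sim\Lambda^3\sim\Lambda^2\la_*$.

\emph{The measure when $a=-b$.} On $S$ we now have $|\om(\xi)-\om(\eta)|\geq\om_0/2$, so $|\vartheta(\xi)-\vartheta(\eta)|\gtrsim1$. When $\n\om(\xi)$ and $\n\om(\eta)$ are both nonzero, the lines they span therefore make an angle $\gtrsim1$. In every case, by \eqref{grad},
$$
|\n\phi_\zeta|\gtrsim|\n\om(\xi)|+|\n\om(\eta)|\gtrsim\Lambda^{-2}\big(\mathfrak d(\xi)+\mathfrak d(\eta)\big).
$$
Suppose $\mathfrak d(\xi)+\mathfrak d(\eta)\ll\ell$. Then each of $\xi,\eta$ is nearly vertical or nearly horizontal, and the separation of the angles leaves one of each kind. So $\mathfrak d(\xi)+\mathfrak d(\eta)$ equals $|\xi_h|+|\zeta_3-\xi_3|$ or $|\xi_3|+|\zeta_h-\xi_h|$. Consequently, on all of $S$,
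$$
|\n\phi_\zeta(\xi)|\gtrsim\Lambda^{-2}\min\big(\ell,\ |\xi-(0,0,\zeta_3)|,\ |\xi-(\zeta_h,0)|\big).
$$
For dyadic $r\leq\ell$, the part of $\cO$ where this minimum lies in $]r/2,r]$ is covered by $O(1)$ balls of radius $r$. By \eqref{coarea} it contributes $O(\Lambda^2r|I|)$ to \eqref{sub}. Summing over $r$ gives $\Sigma\lesssim\Lambda^2\ell\leq\Lambda^2\la_*$. $\blacksquare$

\medskip
\textbf{Proof of Proposition \ref{PropBil}.} We normalize the localized inputs in $X^0$.

\emph{Estimate \eqref{ww}.} Let $a,b\in\{\pm1\}$. We claim that
\begin{equation}\label{wwdyad}
\|\bP_cB(u,u')_{\la_3}\|_{N^0}\lesssim\ee^{\frac12}\la_*^{\frac32}.
\end{equation}
There are three contributions.
\begin{itemize}
\item Let $c=0$. As $\Om(u)=\Om(u')=0$, polarizing \eqref{null} gives $\cQ B(u,u')=-\cE(\bP\cA u,u')-\cE(u,\bP\cA u')$. The symbol is therefore $O(\la_*|\Phi|)$. Point 2 of Lemma \ref{LemCS} gives the bound $\ee^{1/2}\la_*\ell^{3/2}\la_3^{-1}\leq\ee^{1/2}\la_*^{3/2}$.
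\item Let $c=\pm1$ and $|\Phi|>\om_0/2$. The symbol is $O(\la_3|\Phi|)$, and the same point gives $\ee^{1/2}\ell^{3/2}$.
\item Let $c=\pm1$ and $|\Phi|\leq\om_0/2$. Lemma \ref{LemRes} and point 1 of Lemma \ref{LemCS} give $\ee^{1/2}\ell\Lambda\la_*^{1/2}\la_3^{-1}\sim\ee^{1/2}\la_*^{3/2}$.
\end{itemize}
This proves \eqref{wwdyad}. Since $s>0$ and $s_1,s_2\leq\frac32$,
$$
\sum_{\la_3}\la_3^s\la_*^{\frac32}\lesssim\max(\la_1,\la_2)^s\la_*^{\frac32}\leq\la_1^{s_1}\la_2^{s_2},
$$
and \eqref{ww} follows.

\emph{Estimate \eqref{Twp}.} Here $a=\pm1$ and $b=c=0$, so $|\Phi|\geq\om_0$ and the symbol is $O(\la_2|\Phi|)$. By point 2 of Lemma \ref{LemCS} it suffices to check that $\sum_{\la_3}\la_3^{-1/2}\la_2\ell^{3/2}\lesssim\la_1^{3/2}\la_2^{1/2}$. If $\la_1\ll\la_2$, this holds because $\la_3\sim\la_2$. Otherwise $\la_2,\la_3\lesssim\la_1$, and $\ell\leq\la_3$ bounds the sum by $C\la_1\la_2$.

\emph{Estimate \eqref{QLw}.} Let $a=\pm1$. The part of $\cQ Lw^a_{\la,M}$ with modulation $M'$ vanishes unless $\max(M,M')\gtrsim\ee^{-1}$. The sum of $(MM')^{-1/2}$ over these $M'$ is $O(\ee^{1/2}\la^{-1})$. As the symbol of $\cQ L$ is $O(\la^2)$, \eqref{QLw} follows.

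\emph{Estimate \eqref{wp}.} Here $a=\pm1$, $b=0$ and $\phi_\zeta=a\om$. For $r>0$, the part of $\cO$ where $\mathfrak d(\xi)\leq r$ has measure $O(\ell^2r)$. By \eqref{grad} and \eqref{coarea}, the rest contributes $O(\ell^2\la_1^2|I|/r)$ to \eqref{sub}. Taking $r=\la_1|I|^{1/2}$ gives \eqref{sub} with $\kappa=\frac12$ and $\Sigma\sim\ell^2\la_1$. Lemma \ref{LemCS} with $\beta\sim\la_3$ bounds the $N^0$ norm by $\ee^{1/4}\ell\la_1^{1/2}\Lambda^{-1/2}$. Multiplying by $\la_3^{1/2}$ and summing over $\la_3$ gives $O(\ee^{1/4}\la_*\la_1^{1/2})$, and $\la_*\la_1^{1/2}\leq\la_1\la_2^{1/2}$.

\emph{Estimate \eqref{stri}.} We use the dispersive estimate of \cite{IMT} and \cite[Section 2.2]{C23}: for $F\neq1$ and radial $\varphi\in\mathcal C_c^\infty(\R^3\setminus\{0\})$,
$$
\sup_x\Big|\int e^{ix\cdot\xi+i\sigma\om(\xi)}\varphi(\xi)\,d\xi\Big|\lesssim|\sigma|^{-\frac12}.
$$
Let $\mathcal S$ be the multiplier $\chi\big((\tau+a\om/\ee)/M\big)\varphi(\xi/\la)$, with real smooth cut-offs chosen so that $\mathcal Sw^a_{\la,M}=w^a_{\la,M}$. The kernel of $\mathcal{SS}^*$ is bounded by $C\la^3M(1+M|t|)^{-2}(\ee/|t|)^{1/2}$, whose time integral is $O(\la^3(\ee M)^{1/2})$. This bounds the norm of $\mathcal{SS}^*$ from $L^2L^1$ to $L^2L^\infty$. Hence
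$$
\|w^a_{\la,M}\|_{L^2L^\infty}\lesssim\la^{\frac32}(\ee M)^{\frac14}\|w^a_{\la,M}\|_{L^2(\R^4)}\leq\ee^{\frac14}\la M^{\frac12}\|w^a_{\la,M}\|_{L^2(\R^4)},
$$
and we sum over $a,\la,M$. $\blacksquare$

\section{Proof of Theorem \ref{ThMain}}\label{SecMain}

We drop the index $\ee$ on the solution and write
$$
q=\cQ U,\qquad w=\cP U,\qquad Z=\ee\,\cE(U,U),\qquad p=q-Z=\cG\Pi .
$$
By Theorem \ref{ThQG}, applied with $\min(\delta,\frac12)$, and by interpolation, $\|\tU\|_{Y^{1/2}}\leq K$ for some $K\geq1$ depending only on $F,\nu,\nu',\delta,\Co$. From now on the implicit constants may depend on $K$. Lemma \ref{LemLin} of the appendix, applied to \eqref{QG}, gives
\begin{equation}\label{tUX}
\|\tU\|_{X^{1/2}_T}\lesssim\|\tU\|_{Y^{1/2}}.
\end{equation}

\subsection{The case $\delta=1$}

\begin{prop}\label{PropCore}
For every $K\geq1$ there is $c_K>0$ with the following property. Let $\tU$ solve \eqref{QG} with $\|\tU\|_{Y^{1/2}}\leq K$, let $\rho\in]0,c_K]$, and let $U_0\in\dot H^{\frac12}\cap\cB^{\frac32}$ be divergence-free with
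$$
\ee^{\frac12}\|U_0\|_{\cB^{3/2}}+\|\cQ U_0-\tU(0)\|_{\cB^{1/2}}\leq\rho.
$$
Then the solution $U$ of \eqref{PE} is global and, for all $T>0$,
\begin{gather}
\|q-\tU\|_{Y^{1/2}_T}+\|p-\tU\|_{X^{1/2}_T}\lesssim\rho,\label{core1}\\
\|U\|_{X^s_T}\lesssim\|U_0\|_{\cB^s}\quad\big(s\in\{1,\tfrac32\}\big),\qquad
\|U\|_{\dot E^s}\lesssim\|U_0\|_{\dot H^s}\quad\big(\tfrac12\leq s<\tfrac32\big).\label{core2}
\end{gather}
\end{prop}

\textbf{Proof.} \emph{Step 1: the equations, and finiteness of the norms.} Let $T<T^*_\ee$. We have $U\in\dot E_T^{1/2}\cap\dot E_T^{5/4}\subset L^4_T(\dot H^1\cap\dot H^{7/4})$. So $U\otimes U\in L^2_T(\dot H^{1/2}\cap\dot H^{7/4})\subset\tL^2_T\cB^s$ for $\frac12<s\leq\frac32$. By \eqref{energy} and Lemma \ref{LemFree}, $U\in X^s_T$ for these $s$. Moreover $u=U$ solves the linear equation
\begin{equation}\label{equ}
\cD u-Lu=B(q,u+\cP u)+B(w,\cP u).
\end{equation}
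Next, $\pa_tq-\Gamma q=\cQ(Lw+B(U,U))\in\tL^2_T\cB^{1/2}$, so $q\in Y^{1/2}_T$ by \eqref{energy}. Set
$$
y(T)=\ee^{\frac12}\|U\|_{X^{3/2}_T},\qquad n(T)=y(T)+\|q-\tU\|_{Y^{1/2}_T}.
$$
By \eqref{Ediv} and the product law \eqref{prod},
\begin{equation}\label{Zest}
\|Z\|_{Y^{1/2}_T}+\ee\|\cE(U,LU)\|_{\tL^2_T\cB^{-1/2}}\lesssim y^2,\qquad
\|\cT(Z,p)\|_{\tL^2_T\cB^{-1/2}}\lesssim y^2\|p\|_{Y^{1/2}_T}.
\end{equation}
In particular $p\in Y^{1/2}_T$. Applying $\cG$ to \eqref{eqPi} gives
$$\pa_tp=\cT(U,p)+\cQ LU-2\ee\cE(U,LU).$$
We insert $U=p+Z+w$ in the first two terms and use that $\cT(p,p)=\cQ B(p,p)$, by \eqref{null}. The difference $d=p-\tU$ then solves
\begin{equation}\label{eqd}
\begin{gathered}
\cD d-\Gamma d=\cQ B(p+\tU,d)+f,\\
f=\cT(w,p)+\cQ Lw+\cT(Z,p)+\Gamma Z-2\ee\cE(U,LU).
\end{gathered}
\end{equation}
The term $\cQ Lw$ belongs to $N^{1/2}_T$ by \eqref{QLw}. All other terms on the right belong to $\tL^2_T\cB^{-1/2}$ by \eqref{prod}, and so does $(\Gamma-\D)d$. Hence $d\in X^{1/2}_T$ by Lemma \ref{LemFree}.

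\emph{Step 2: the a priori estimate.} We show that there are $\kappa_0\in]0,1]$ and $C_1\geq1$, depending only on $K,F,\nu,\nu'$, such that
\begin{equation}\label{boot}
n(T)\leq\kappa_0\quad\Longrightarrow\quad n(T)\leq C_1\rho.
\end{equation}
Assume $n(T)\leq\kappa_0$. Then $\|q\|_{Y^{1/2}_T}+\|p\|_{Y^{1/2}_T}\lesssim1$. Let $s\in\{\frac14,1,\frac32\}$ and let $u\in X^s_T$ solve \eqref{equ}. Lemma \ref{LemLin} and \eqref{ww} give $\|u\|_{X^s_T}\lesssim\|u(0)\|_{\cB^s}+y\|u\|_{X^s_T}$. For small $\kappa_0$ we deduce
\begin{equation}\label{ulin}
\|u\|_{X^s_T}\lesssim\|u(0)\|_{\cB^s}.
\end{equation}
With $u=U$ and $s=\frac32$ this yields $y\lesssim\rho$.

By \eqref{Twp}, \eqref{QLw}, \eqref{Zest} and \eqref{tUX}, we have $\|f\|_{N^{1/2}_T}\lesssim y\,(1+\|d\|_{X^{1/2}_T})$. Also $\|d(0)\|_{\cB^{1/2}}\lesssim\rho$. Lemma \ref{LemLin} applied to \eqref{eqd} gives $\|d\|_{X^{1/2}_T}\lesssim\rho$ for small $\kappa_0$. Since $q-\tU=d+Z$, \eqref{boot} follows.

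\emph{Step 3: the bootstrap.} As $T\to0$, $\|(\cD-\D)U\|_{\tL^2_T\cB^{1/2}}\to0$. By Lemma \ref{LemFree}, after enlarging $C_1$, we have $n(T)\leq C_1\rho$ for small $T$. Fix $T_0<T_\ee^*$. The function $T\mapsto\|q-\tU\|_{Y^{1/2}_T}$ is uniformly continuous on $[0,T_0]$. Together with Lemma \ref{LemDil}, this provides $\sigma\in]0,1[$ such that
$$
n(T)\leq C_2\,n(\sigma T)+\rho\qquad(0<T\leq T_0),
$$
where $C_2$ is an absolute constant. Choose $c_K$ with $(C_1C_2+1)c_K\leq\kappa_0$. By \eqref{boot}, $n(\sigma T)\leq C_1\rho$ then implies $n(T)\leq C_1\rho$. After finitely many steps we reach $n(T_0)\leq C_1\rho$.

Thus $U$ is bounded in $L^\infty([0,T^*_\ee[\times\R^3)$, and $T^*_\ee=\infty$ by \eqref{gronwall}. Step 2 now applies for every $T$. It gives \eqref{core1} and the first part of \eqref{core2}.

\emph{Step 4: Sobolev norms.} Fix a finite $T$. The coefficients $q,w$ lie in $\tL^2_T\cB^{3/2}$, so \eqref{equ} is well-posed in $X^s_T$ for $s\in[\frac14,\frac32]$ (see Remark \ref{RemWP}). Let $u^\mu$ be its solution with initial value the dyadic block $(U_0)_\mu$. By \eqref{ulin}, $U=\sum_\mu u^\mu$ in $X^1_T$. Using \eqref{ulin} with the indices $\frac14$ and $\frac32$ we get
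$$
\la^s\big(\|U_\la\|_{L^\infty_TL^2}+\la\|U_\la\|_{L^2_TL^2}\big)\lesssim\sum_\mu\min\Big(\big(\tfrac\la\mu\big)^{s-\frac14},\big(\tfrac\mu\la\big)^{\frac32-s}\Big)\mu^s\|(U_0)_\mu\|_{L^2}.
$$
Young's inequality in $\ell^2$ gives the second part of \eqref{core2}. $\blacksquare$

\medskip
For $\delta=1$, this proves the estimates in point 1 of Theorem \ref{ThMain}. To see that $w$ converges weakly, let $\cK=\sum_{a=\pm1}(ia\om(D))^{-1}\bP_a$. This multiplier is smooth and homogeneous of degree zero, and $\cK\bP\cA U=w$. The equation gives
\begin{equation}\label{wz}
w=\pa_tz+r,\qquad z=-\ee\cK U,\qquad r=\ee\cK\big(LU+B(U,U)\big).
\end{equation}
Since $\|U\|_{Y^{3/2}}\lesssim\ee^{-1/2}\rho$, we have
\begin{equation}\label{zr}
\|z\|_{L^\infty L^\infty}\lesssim\ee^{\frac12}\rho,\qquad\|r\|_{L^2L^3}\lesssim\ee^{\frac12}\rho+\rho^2.
\end{equation}
So $w\to0$ in distributions when $\ee$ and $\rho$ tend to zero. This completes the case $\delta=1$.

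\subsection{Strong convergence when $F\neq1$}

\begin{prop}\label{PropDisp}
In the setting of Proposition \ref{PropCore}, assume also that $F\neq1$ and $\ee^{\frac14}\|U_0\|_{\cB^1}\leq\rho$. Then, for all $T>0$,
$$
\|U-\tU\|_{L^2L^\infty}\lesssim\rho,\qquad\|B(U,U)-B(\tU,\tU)\|_{N^{1/2}_T}\lesssim\rho\big(\rho+\|\tU\|_{Y^{1/2}}\big).
$$
\end{prop}

\textbf{Proof.} By \eqref{core2}, $\|U\|_{X^1_T}\lesssim\ee^{-1/4}\rho$. The first estimate follows from \eqref{stri} and \eqref{core1}. For the second, write
$$
B(U,U)-B(\tU,\tU)=B(q+\tU,q-\tU)+2B(w,p)+B(w,w)+2B(w,Z).
$$
In view of \eqref{core1} and \eqref{tUX}, the first three terms are bounded by \eqref{prod}, \eqref{wp} and \eqref{ww} with $s_1=s_2=1$, respectively. For the last one, \eqref{Ediv} and \eqref{prod} give
$$
\|Z\|_{\tL^2_T\cB^1}\lesssim\ee\|\n U\|_{\tL^2_T\cB^1}\|U\|_{\tL^\infty_T\cB^{3/2}}\lesssim\ee^{\frac14}\rho^2.
$$
Hence $\|B(w,Z)\|_{\tL^2_T\cB^{-1/2}}\lesssim\|w\|_{\tL^\infty_T\cB^1}\|Z\|_{\tL^2_T\cB^1}\lesssim\rho^3$. $\blacksquare$

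\subsection{The case $\delta<1$}

The idea is that diffusion brings the solution into the setting of Proposition \ref{PropCore} within a time $\ee$. Put $A=1+\|\Uoe\|_{\dot H^{1/2+\delta}}$, so that $\ee^{\delta/2}A\leq\re$. By \eqref{interp} and H\"older's inequality,
$$\|U\|_{L^2_TL^\infty}\lesssim T^{\frac\delta2}\|U\|_{\dot E_T^{1/2+\delta}}.$$
If $m_0$ is small, \eqref{gronwall} and a continuity argument show that $T^*_\ee>\ee$ and, on the time interval $[0,\ee]$,
\begin{equation}\label{layer}
\|U\|_{L^2_\ee L^\infty}\lesssim\re,\qquad\|U\|_{\dot E^s_\ee}\lesssim\|\Uoe\|_{\dot H^s}\quad\big(s\in\{\tfrac12,\tfrac12+\delta\}\big).
\end{equation}
For \eqref{QG}, estimate \eqref{gronwall} gives $\|\tU\|_{\dot E^{1/2+\delta}}\lesssim1$, and therefore $\|\tU\|_{L^2_\ee L^\infty}\lesssim\re$.

The fields $q-\tU$ and $\de$ both start from $\Uoqg-\tU_0$, and they solve
\begin{equation}\label{eqdelta}
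\begin{aligned}
(\cD-\Gamma)(q-\tU)&=\cQ\big(Lw+B(U,U)-B(\tU,\tU)\big),\\
(\cD-L)\de&=B(U,U)-B(\tU,\tU).
\end{aligned}
\end{equation}
By \eqref{layer}, both right-hand sides are $O(A)$ in $L^2_\ee\dot H^{\delta-\frac12}$. Since $0<\delta<1$, \eqref{energy} gives
\begin{equation}\label{layer2}
\|q-\tU\|_{Y^{1/2}_\ee}+\|\de\|_{Y^{1/2}_\ee}\lesssim\re+A\sum_\la\la^{1-\delta}\min(\la^{-1},\ee^{\frac12})\lesssim\re.
\end{equation}
By \eqref{layer} there is $t_0\in]0,\ee]$ with $\|U(t_0)\|_{\dot H^{3/2+\delta}}\lesssim\ee^{-1/2}A$ and $\|U(t_0)\|_{\dot H^{1/2+\delta}}\lesssim A$. Then \eqref{interp} yields
\begin{equation}\label{t0}
\ee^{\frac12(s-\frac12)}\|U(t_0)\|_{\cB^s}\lesssim\ee^{\frac\delta2}A\leq\re\qquad\big(\tfrac12+\delta<s<\tfrac32+\delta\big).
\end{equation}
The value $s=\frac32$ is always allowed. For small $m_0$, Proposition \ref{PropCore} thus applies from the time $t_0$, with $\rho=C\re$. Combined with \eqref{layer}, \eqref{layer2} and \eqref{zr}, it proves point 1.

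Now let $F\neq1$ and $\delta<\frac12$. Then $s=1$ is allowed in \eqref{t0}, and Proposition \ref{PropDisp} applies from the time $t_0$. Together with the bounds on $[0,\ee]$, it gives $\|U-\tU\|_{L^2L^\infty}\lesssim\re$. Together with \eqref{eqdelta}, \eqref{layer2} and Lemma \ref{LemLin} (with $g=0$), it gives $\|\de\|_{\dot E^{1/2}}\lesssim\|\de\|_{Y^{1/2}}\lesssim\re$.

Finally, the force in \eqref{We} is bounded in $L^2\dot H^{\delta-\frac12}$, so $\|\We\|_{\dot E^{1/2+\delta}}\lesssim A$. The same bound holds for $U$, by \eqref{layer} and \eqref{core2}. Hence $\|\de\|_{\dot E^{1/2+\delta}}\lesssim A\leq\ee^{-\delta/2}\re$, and interpolation completes the proof of point 2. $\blacksquare$

\section{Proof of Theorem \ref{ThOpt}}\label{SecOpt}

\subsection{The limit at size $\ee^{-1/2}$}

For small $\ee$, Proposition \ref{PropCore} applies from $t=0$. Let $V=\ee^{1/2}U$. Uniformly in $\ee$ and $T$, $V$ is bounded in $X^1_T\cap X^{3/2}_T$, $q$ in $Y_T^{1/2}$ and $p$ in $X^{1/2}_T$. Let $V'$ stand for either $V$ or $\cK V$. Sobolev embeddings and \eqref{stri} give
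\begin{equation}\label{V1}
\|V'\|_{L^\infty L^\infty}+\|\n V'\|_{L^\infty L^3}+\|\n^2V'\|_{L^2L^3}\lesssim1,\qquad\|V'\|_{L^2L^\infty}\lesssim\ee^{\frac14}.
\end{equation}
By the Gagliardo--Nirenberg inequality $\|\n V'\|_{L^6}^2\lesssim\|V'\|_{L^\infty}\|\n^2V'\|_{L^3}$, we also have
\begin{equation}\label{V2}
\|\n V'\|_{L^2L^6}\longrightarrow0.
\end{equation}
By \eqref{wz}, $U=p+Z+r+\pa_tz$, where
$$Z=\cE(V,V),\qquad r=\cK\big(\ee^{\frac12}LV+B(V,V)\big),\qquad z=-\ee^{\frac12}\cK V.$$
By \eqref{V1}, $Z$ and $r$ tend to zero in $L^2L^3$, and $z$ tends to zero uniformly.

The field $p$ is quasi-geostrophic and bounded in $X^{1/2}_T$. It is therefore bounded in $H^{1/2}(]0,T[,L^3)$, while $\n p$ is bounded in $L^2L^3$. Along a subsequence, $p$ thus converges in $L^2_{loc}(\R_+\times\R^3)$ to a quasi-geostrophic field $\overline U=(\overline v,\overline\theta)\in L^\infty\dot H^{\frac12}\cap L^2\dot H^{\frac32}$, and $\Pi=\Om(p)$ converges weakly to $\Om(\overline U)$ in $L^2L^3$. It follows that $q\to\overline U$ in $L^2_{loc}$, and that $U\to\overline U$ against every test function $\psi\in\mathcal C_c^\infty([0,\infty[\times\R^3)$.

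It remains to identify $\overline U$. Equation \eqref{eqPi} reads $\pa_t\Pi=\dv J$, where $J=-v\Pi+J_1+J_2$ and
$$
J_1=(\nu\D v^2,-\nu\D v^1,-F\nu'\D\theta),\qquad J_2=-\ee F\big(\nu\D v\times\n\theta+\nu'\D\theta\,\curl v\big).
$$
The initial value $\Pi(0)$ converges in $L^3+L^{3/2}$ to $\Om(\tU_0)-F\curl v_0\cdot\n\theta_0$. The term $J_1$ is linear in $U$ and passes to the limit. Since $|J_2|\lesssim|\n V||\n^2V|$, we have $J_2\to0$ in $L^1L^2$ by \eqref{V1} and \eqref{V2}. For $j\leq3$, the product $(p+Z+r)^j\,\Pi$ tends to $\overline v^j\Om(\overline U)$, because one factor converges strongly and the other weakly.

For the last contribution to $v\Pi$ we integrate by parts and use the equation again:
$$
\iint\psi\,\pa_tz^j\,\Pi=-\int(\psi z^j\Pi)_{|t=0}-\iint\pa_t\psi\,z^j\,\Pi+\iint\n(\psi z^j)\cdot J.
$$
The first two terms are $O(\ee^{1/2})$. By \eqref{V1} and \eqref{V2}, the functions $\ee^{-1/2}\n(\psi z^j)$ are bounded in $L^\infty L^3$ and tend to zero in $L^2L^6$; their supports lie in a fixed compact set. On the other hand,
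$$\ee^{\frac12}|J-J_2|\lesssim|V||\Pi|+|\n^2V|$$
is bounded in $L^2L^3$, and $J_2\to0$ in $L^1L^2$. So the third term tends to zero too.

We conclude that $\pa_t\Om(\overline U)+\dv(\overline v\,\Om(\overline U))=\Gamma\Om(\overline U)$, with the announced initial value. By \eqref{null}, $\overline U$ solves \eqref{QG}. Then $\pa_t\overline U\in L^2\dot H^{-\frac12}$, so $\overline U\in\dot E^{\frac12}$. Solutions are unique in this class, hence the whole family converges. $\blacksquare$

\subsection{Failure of strong convergence at size $\ee^{-1/4}$}

We concentrate the data near the plane $\xi_3=0$, where the group velocity vanishes. Let $(e_j)$ be the canonical basis of $\R^4$. For $\ee\leq1$ and small $\kappa,m>0$, put
$$
S_\ee=\{1\leq|\xi_h|\leq2,\ |\xi_3|\leq\kappa\ee^{\frac12}\},\qquad\widehat{\Uoe}(\xi)=m\,\ee^{-\frac12}\,\mathbf 1_{S_\ee}(\xi)\,\cP(\xi)e_4 .
$$
These data are real and oscillating, and $\|\Uoe\|_{L^2}\lesssim m\ee^{-1/4}$. Take $\tU=0$. As $\nu=\nu'$, the solution of \eqref{We} is given by
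$$
\widehat{\We}(t,\xi)=m\ee^{-\frac12}\mathbf 1_{S_\ee}e^{-\nu t|\xi|^2}\Big(\cos\big(\tfrac{t\om}\ee\big)\cP e_4-\om^{-1}\sin\big(\tfrac{t\om}\ee\big)\bP\cA e_4\Big).
$$
On $S_\ee$ we have $\om=F^{-1}+O(\kappa^2\ee)$, $\cP e_4=e_4+O(\kappa)$ and $\bP\cA e_4=F^{-1}e_3+O(\kappa)$. For $t\leq1$, the bracket is therefore within $O(\kappa)$ of the unit vector $\cos(\frac t{F\ee})e_4-\sin(\frac t{F\ee})e_3$, which does not depend on $\xi$. Fix $\kappa$ small and integrate in $\xi$. We obtain $|\We(t,0)|\geq c_0m$ for $t\in[0,1]$, with $c_0>0$ independent of $\ee$ and $m$.

For small $m$, Propositions \ref{PropCore} and \ref{PropDisp} apply with $\rho=Cm$. So $\Ue$ is global, and \eqref{eqdelta} and Lemma \ref{LemLin} give $\|\Ue-\We\|_{Y^{1/2}}\lesssim m^2$. Hence $\|\Ue\|_{L^2L^\infty}\geq c_0m-Cm^2$, which is positive for a small fixed $m$. $\blacksquare$

\section{Appendix}

\subsection{Product laws and interpolation}

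We use two standard inequalities (see \cite[Chapter 2]{BCD}). If $s_1,s_2\leq\frac32$, $s_1+s_2>0$ and $\frac1r=\frac1{r_1}+\frac1{r_2}$, then
\begin{equation}\label{prod}
\|fg\|_{\tL^r_T\cB^{s_1+s_2-3/2}}\lesssim\|f\|_{\tL^{r_1}_T\cB^{s_1}}\|g\|_{\tL^{r_2}_T\cB^{s_2}}.
\end{equation}
If $s_0<s_1$, $0<\alpha<1$ and $s=(1-\alpha)s_0+\alpha s_1$, then
\begin{equation}\label{interp}
\|f\|_{\cB^s}\lesssim\|f\|_{\dot H^{s_0}}^{1-\alpha}\|f\|_{\dot H^{s_1}}^{\alpha}.
\end{equation}
We also use the embeddings $\cB^{3/2}\hookrightarrow L^\infty$ and $\cB^{1/2}\hookrightarrow\dot H^{1/2}\hookrightarrow L^3$.

\subsection{Linear estimates}

All fields below are divergence-free, and $s\in[\frac14,\frac32]$. Let $L'\in\{L,\Gamma\}$. The symbol of $-L'$ is at least $\min(\nu,\nu')|\xi|^2$, and $\bP\cA$ is skew-symmetric. So if $\cD u-L'u=f$ on $I=[t_1,t_2]$, the energy estimate gives
\begin{equation}\label{energy}
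\|u_\la\|_{L^\infty_IL^2}+\la\|u_\la\|_{L^2_IL^2}\lesssim\|u_\la(t_1)\|_{L^2}+\min(\la^{-1},|I|^{\frac12})\|f_\la\|_{L^2_IL^2}.
\end{equation}

\begin{lem}\label{LemFree}
The solution of $\cD u-\D u=f$ on $]0,T[$ satisfies $\|u\|_{X^s_T}\lesssim\|u(0)\|_{\cB^s}+\|f\|_{N^s_T}$.
\end{lem}

\textbf{Proof.} Extend $f$ to $\R$ with a comparable norm. Define $u^1$ by dividing the space-time Fourier transform of each $\bP_af$ by $i(\tau+a\om/\ee)+|\xi|^2$. Then $\|u^1(0)\|_{\cB^s}\lesssim\|u^1\|_{X^s}\lesssim\|f\|_{N^s}$. The field
$$u^1+e^{-t\bP\cA/\ee}e^{|t|\D}\big(u(0)-u^1(0)\big)$$
extends $u$. The Fourier transform of $t\mapsto e^{-|t||\xi|^2}$ is $2|\xi|^2/(\tau^2+|\xi|^4)$. So the piece $(\la,M)$ of the second term contributes at most $C\la^2M^{-1}\la^s\|(u(0)-u^1(0))_\la\|_{L^2}$ to the $X^s$ norm. We sum over $M\geq\la^2$ and over $\la$. $\blacksquare$

\begin{lem}\label{LemLin}
Let $\|g\|_{\tL^2_T\cB^{3/2}}\leq K$, and let $\cR_1,\cR_2\in\{\mathrm{Id},\cQ,\mathrm{Id}+\cP\}$. If $u\in Y^s_T$ solves
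$$\cD u-L'u=\cR_1B(g,\cR_2u)+f,$$
then $\|u\|_{X^s_T}\leq C_K\big(\|u(0)\|_{\cB^s}+\|f\|_{N^s_T}\big)$, with $C_K$ independent of $T$ and $\ee$.
\end{lem}

\textbf{Proof.} Let $R=\|u(0)\|_{\cB^s}+\|f\|_{N^s_T}$, and let $u^0$ solve $\cD u^0-\D u^0=f$ with $u^0(0)=u(0)$. By Lemma \ref{LemFree}, $\|u^0\|_{X^s_T}\lesssim R$. By \eqref{prod}, on any interval $I\subset[0,T]$ and for any $h$,
\begin{equation}\label{Bg}
\|\cR_1B(g,\cR_2h)\|_{\tL^2_I\cB^{s-1}}\lesssim\|g\|_{\tL^2_I\cB^{3/2}}\|h\|_{\tL^\infty_I\cB^s}.
\end{equation}
The difference $h=u-u^0$ vanishes at $t=0$. It solves the same equation as $u$, with $f$ replaced by
$$f'=(L'-\D)u^0+\cR_1B(g,\cR_2u^0),\qquad\|f'\|_{\tL^2_T\cB^{s-1}}\lesssim(1+K)R.$$

Let $c_\la=\la^{3/2}\|g_\la\|_{L^2_TL^2}$ and $G(t)=\sum_{c_\la\neq0}c_\la^{-1}\la^3\|g_\la(t)\|_{L^2}^2$. Then $\int_0^TG\leq K$, and by Cauchy--Schwarz $\|g\|^2_{\tL^2_I\cB^{3/2}}\leq K\int_IG$. So $[0,T]$ splits into $O(1+K^2)$ intervals on which the term \eqref{Bg} is absorbed by the left-hand side of \eqref{energy}, summed over $\la$ with the weight $\la^s$. Iterating over these intervals gives $\|h\|_{Y^s_T}\leq C_KR$. The equation then bounds $(\cD-\D)h$ by $C_KR$ in $\tL^2_T\cB^{s-1}$. We conclude by \eqref{embed} and Lemma \ref{LemFree}. $\blacksquare$

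\begin{rem}\label{RemWP}
Consider an equation with finitely many terms of the form $\cR_1B(g,\cR_2u)$, where $\cR_1,\cR_2$ are bounded Fourier multipliers, and with $f=0$. On intervals chosen as above, \eqref{energy} and \eqref{Bg} make the Picard iteration a contraction. The Cauchy problem with data in $\cB^s$ thus has a unique solution in $Y^s_T$, and this solution lies in $X^s_T$ by Lemma \ref{LemFree}.
\end{rem}

The last lemma replaces the continuity of the restriction norm with respect to $T$. Time dilations are used for a similar purpose in \cite{IKT}.

\begin{lem}\label{LemDil}
There is an absolute constant $C_2\geq1$ with the following property. For every $u\in X^s_{T_0}$ and $\rho>0$, there is $\sigma\in]\frac12,1[$ such that $\|u\|_{X^s_T}\leq C_2\|u\|_{X^s_{\sigma T}}+\rho$ for all $T\in]0,T_0]$.
\end{lem}

\textbf{Proof.} Let $D_\sigma u(t)=e^{-(1-\sigma)t\bP\cA/\ee}u(\sigma t)$. On each mode $a$, this operator dilates the variable $\tau+a\om/\ee$ by the factor $\sigma$. It is therefore bounded on $X^s$ by an absolute constant $C_2$ for $\sigma\in[\frac12,1]$. By density of finite sums of dyadic pieces, it tends strongly to the identity as $\sigma\to1$. The values of $D_\sigma u$ on $]0,T[$ depend only on those of $u$ on $]0,\sigma T[$. So, if $\overline u\in X^s$ is a fixed extension of $u$,
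$$
\|u\|_{X^s_T}\leq C_2\|u\|_{X^s_{\sigma T}}+\|\overline u-D_\sigma\overline u\|_{X^s},
$$
and it suffices to take $\sigma$ close to $1$. $\blacksquare$

\end{document}
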